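\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bk}{\backslash}
\newcommand{\wt}{\widetilde}
\newcommand{\LG}{\mathcal L_\Gamma}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Spherical means and the joint spectrum]{Spherical means and the joint
spectrum of locally symmetric spaces}
\author{Claude}
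\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Lutsko, Weich, and Wolf.
The first computes the polyhedral bounds on the joint spectrum of
$\Gamma\bk G/K$ from the growth of $\Gamma$.
The second says that $L^2(\Gamma\bk G)$ is tempered when the limit cone avoids
the walls of the Weyl chamber, unless the root system has rank one or type $A_2$.
The main step is a Schur test with the Poincar\'e series as weight.
It applies to every discrete subgroup.
\end{abstract}

\subjclass[2020]{22E40, 22E46, 58C40}

\maketitle

\section{Introduction}

Fix a connected non-compact semisimple Lie group $G$ with finite center,
a maximal compact subgroup $K$, and an arbitrary discrete subgroup $\Gamma$.
We write $\mu_+\colon G\to\fa_+$ for the Cartan projection to a closed Weyl
chamber, $\fa_{++}$ for the interior of that chamber, $\fa_+^*$ for the cone of
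dominant functionals, $W$ for the Weyl group, and $\rho$ for the half sum of the
positive restricted roots with multiplicities.
The invariant differential operators of $G/K$ act on $L^2(\Gamma\bk G/K)$, and
their joint spectrum is a $W$-invariant set $\wt\sigma\subseteq\fa_\C^*$.
The growth of $\Gamma$ is recorded by its limit cone $\LG$ and its growth
indicator function $\psi_\Gamma$ (see Section~\ref{sub:elementary}).
To $\lambda\in\fa_+^*$ one attaches the two numbers
\[
 \theta_\lambda\coloneqq\inf\{\theta\geq0\colon
 \Re\wt\sigma\subseteq\theta\conv(W\lambda)\},
 \qquad
 \delta'_\lambda\coloneqq\inf\{s\in\R\colon\psi_\Gamma\leq s\lambda+\rho\}.
\]
Apart from a borderline case discussed in Remark~\ref{rem:series},
$\delta'_\lambda$ is the abscissa of convergence of
$\sum_{\gamma\in\Gamma}e^{-(s\lambda+\rho)\mu_+(\gamma)}$.

Our purpose is to give a short proof of the following result of Lutsko, Weich,
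and Wolf.

\begin{maintheorem}[{\cite[Thm.~1.1]{LWW}}]\label{thmA}
Every $\lambda\in\fa_+^*$ with $-\lambda\in W\lambda$ satisfies
\[
 \theta_\lambda=\max(0,\delta'_\lambda).
\]
\end{maintheorem}

We also shorten the way from there to their second theorem, which settles most
cases of a conjecture of Kim, Minsky, and Oh \cite{KMO24}.

\begin{maintheorem}[{\cite[Thm.~1.4]{LWW}}]\label{thmB}
Let the real rank of $G$ be at least $2$, and exclude the Lie algebras
$\mathfrak{sl}_3(\R)$, $\mathfrak{sl}_3(\C)$, $\mathfrak{sl}_3(\mathbb H)$,
and $\mathfrak e_6^{-26}$.\footnote{Compact factors are disregarded, as they do
not affect $G/K$. What is excluded, here as in the earlier proofs, is the
restricted root system $A_2$.}
Then $\LG\setminus\{0\}\subseteq\fa_{++}$ implies that
$\wt\sigma\subseteq i\fa^*$ and that $L^2(\Gamma\bk G)$ is tempered.
\end{maintheorem}

We know of two earlier proofs of Theorem~\ref{thmA}.
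The original one \cite{LWW} uses the asymptotics of spherical functions to
express $\theta_\lambda$ through the decay of matrix coefficients.
It then estimates the matrix coefficients of compactly supported functions and
makes this estimate uniform by a theorem of Cowling \cite{Cow23}.
For $\lambda=\rho$, Benoist and Liang \cite{BL25} extended this method to all
closed subgroups.

The second proof is due to Wolf \cite{Wol26} and avoids Cowling's theorem.
It estimates the resolvent kernels of elliptic invariant operators, sums them
over $\Gamma$, and computes a polynomial hull.
The reverse inequality is deduced from the formula of Anker and Zhang
\cite{AZ22} for the bottom of the Laplace spectrum.
This proof covers Zariski dense groups with
$\LG\setminus\{0\}\subseteq\fa_{++}$.

In the present article we work with the spherical means
\[
 T_gf(x)\coloneqq\int_Kf(xkg)\,dk,\qquad g\in G.
\]
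These operators preserve positivity, and we compare their norms on
$L^2(\Gamma\bk G/K)$ with the spherical function $\phi_\lambda$.
Both theorems follow from the next statement.

\begin{theorem}\label{thm:equiv}
For $\lambda\in\fa_+^*$ with $-\lambda\in W\lambda$ the following are equivalent.
\begin{enumerate}
 \item $\psi_\Gamma\leq\lambda+\rho$.
 \item $\|T_g\|\leq\phi_\lambda(g)$ for all $g\in G$.
 \item $\Re\wt\sigma\subseteq\conv(W\lambda)$.
\end{enumerate}
\end{theorem}

The key observation is that $e^{-(\lambda+\rho)\mu_+(x)}$ is a minimum of
positive eigenfunctions of $T_g$, all with the eigenvalue $\phi_\lambda(g)$
(Lemma~\ref{la:super}).
Hence the Poincar\'e series
$F(x)=\sum_\gamma e^{-(\lambda+\rho)\mu_+(\gamma x)}$ satisfies
\[
 T_gF\leq\phi_\lambda(g)F,
\]
and if it converges, the Schur test gives (ii) (Proposition~\ref{prop:schur}).
These few lines replace both the matrix coefficient estimate and Cowling's
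theorem in \cite{LWW}, and the resolvent analysis in \cite{Wol26}.
The equivalence of (ii) and (iii) comes down to a comparison of two spherical
functions, in which $\Gamma$ plays no role (Proposition~\ref{prop:compare}).
To get back from (ii) to (i), it is enough to test $T_g$ on a single function.

\begin{remark}
\begin{enumerate}
 \item Theorem~\ref{thm:equiv} is in substance contained in \cite{LWW} and
 \cite{Cow23}; our contribution is the proof.
 Besides structure theory and the spectral decomposition of
 $L^2(\Gamma\bk G/K)$, it uses Harish-Chandra's upper bound for $\phi_\lambda$
 and the Paley--Wiener and Plancherel theorems on $G/K$.
 \item Bounding a spectrum by means of a positive superharmonic function is a
 classical idea.
 For the Laplacian see Sullivan \cite{Sul87} and, for positive eigenfunctions in
 higher rank, Edwards and Oh \cite{EO23}.
 Using the Paley--Wiener theorem for polytopes in place of asymptotic expansions,
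 as we do in Section~\ref{sec:tubes}, is an idea of Anker \cite{Ank91}.
 \item As in \cite{LWW,Wol25,Wol26}, Theorem~\ref{thmB} is obtained by comparing
 the bounds for several functionals $\lambda$.
 Those papers go through an optimal functional $\mu_\Gamma$.
 We only need to perturb a multiple of $\rho$.
\end{enumerate}
\end{remark}

\section{Spherical transform and mean value estimates on $G/K$}

\subsection{Notation and structure theory}

Let $G=KAN$ be the Iwasawa decomposition that belongs to $\fa_+$, and define
$H(g)\in\fa$ by $g\in Ke^{H(g)}N$.
The Haar measure of $K$ has mass one, norms on $\fa$ and $\fa^*$ come from the
Killing form, and $\Pi$ is the set of simple roots.
With $w_0\in W$ the longest element, the opposition involution $\iota=-w_0$
permutes $\Pi$, fixes $\rho$, and satisfies $\mu_+(g^{-1})=\iota\mu_+(g)$.
The functionals that occur in Theorem~\ref{thmA} form the cone
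\[
 \fa^*_{+,\iota}\coloneqq\{\lambda\in\fa_+^*\colon\iota\lambda=\lambda\}.
\]
The functional $\rho$ lies in the interior of $\fa_+^*$ and is positive on
$\fa_+\setminus\{0\}$.

We need four standard facts.
For $\lambda\in\fa_+^*$ one has \cite[Lemma~IV.8.3]{Hel84}
\begin{equation}\label{eq:hull}
 \conv(W\lambda)=\{\xi\in\fa^*\colon\xi(wv)\leq\lambda(v)
 \text{ for all }w\in W,\ v\in\fa_+\},
\end{equation}
and, by the easy half of Kostant's convexity theorem \cite[Thm.~IV.10.5]{Hel84},
\begin{equation}\label{eq:max}
 \lambda(\mu_+(g))=\max_{k\in K}\lambda(H(gk)).
\end{equation}
For compact $B\subseteq G$ one has \cite[Prop.~5.1]{Ben96}
\begin{equation}\label{eq:compact}
 \sup\{\|\mu_+(xgy)-\mu_+(g)\|\colon x,y\in B,\ g\in G\}<\infty.
\end{equation}
Finally, integration in Cartan coordinates \cite[Thm.~I.5.8]{Hel84} gives, for
measurable $h\geq0$,
\begin{equation}\label{eq:haar}
 \int_Gh(\mu_+(g))\,dg\leq C\int_{\fa_+}h(v)e^{2\rho(v)}\,dv.
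\end{equation}

\subsection{Spherical functions and their transform}

For $\nu\in\fa_\C^*$ put
\[
 \phi_\nu(g)\coloneqq\int_Ke^{-(\nu+\rho)H(g^{-1}k)}\,dk.
\]
This function is bi-$K$-invariant, it depends only on $W\nu$, and
$\phi_\nu(g^{-1})=\phi_{-\nu}(g)$ \cite[Ch.~IV, \S4]{Hel84}.
In particular, $\phi_\rho=\phi_{-\rho}=1$, and
$\phi_\lambda(g^{-1})=\phi_\lambda(g)$ for $\lambda\in\fa^*_{+,\iota}$.
For $\lambda\in\fa_+^*$, Harish-Chandra's bound \cite[Prop.~7.15]{Kna86} provides
constants $C,d$ with
\begin{equation}\label{eq:HC}
 0<\phi_\lambda(e^v)\leq C(1+\|v\|)^de^{(\lambda-\rho)(v)},\qquad v\in\fa_+.
\end{equation}

For $u\in C_c^\infty(\fa)$ we write $\hat u(\nu)=\int_\fa u(y)e^{\nu(y)}\,dy$.
We use the Paley--Wiener theorem of Helgason, Gangolli, and Rosenberg, together
with the Plancherel formula, in the following form.

\begin{theorem}[{see \cite[Thm.~3.8]{OP04} and \cite[Ch.~IV, \S7]{Hel84}}]
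\label{thm:PW}
Let $\Omega\subseteq\fa$ be compact, convex, and $W$-invariant, and let
$u\in C_c^\infty(\fa)$ be $W$-invariant with support in $\Omega$.
Then there is a smooth bi-$K$-invariant function $f$ with support in
$K\exp(\Omega)K$ such that
\[
 \int_Gf\phi_\nu\,dg=\hat u(\nu)\quad\text{for all }\nu\in\fa_\C^*,
 \qquad
 \|f\|_{L^2(G)}^2=\int_{i\fa^*}|\hat u|^2\,dm.
\]
Here $m$ is the spherical Plancherel measure on $i\fa^*$.
\end{theorem}

The explicit form of $m$ will not matter.

\subsection{The mean value estimate}

The operators $T_g$ act on right $K$-invariant functions on $G$.
They commute with left translations and preserve inequalities.
We apply them to
\[
 q_\lambda(x)\coloneqq e^{-(\lambda+\rho)\mu_+(x)}.
\]

\begin{lemma}\label{la:super}
If $\lambda\in\fa^*_{+,\iota}$, then
$T_gq_\lambda\leq\phi_\lambda(g)q_\lambda$ for all $g\in G$.
\end{lemma}

\begin{proof}
For $b\in K$ let $e_b(x)=e^{-(\lambda+\rho)H(x^{-1}b)}$.
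Write $x^{-1}b=k_0an\in KAN$.
Since $A$ normalizes $N$, we have
$H(g^{-1}k^{-1}x^{-1}b)=H(g^{-1}k^{-1}k_0)+\log a$.
Integration over $k\in K$ gives $T_ge_b=\phi_\lambda(g)e_b$.

The functional $\lambda+\rho$ is dominant and fixed by $\iota$.
So \eqref{eq:max} shows that
$q_\lambda(x)=q_\lambda(x^{-1})=\min_be_b(x)$, and therefore
\[
 T_gq_\lambda(x)\leq\min_{b\in K}T_ge_b(x)=\phi_\lambda(g)q_\lambda(x).
 \qedhere
\]
\end{proof}

\section{Separating tubes by spherical functions}\label{sec:tubes}

In this section we show that the size of $\phi_\nu$ decides whether $\nu$ lies in
the tube $\conv(W\lambda)+i\fa^*$.
For $\lambda=\rho$ this is the theorem of Helgason and Johnson \cite{HJ69}.
The general case can be extracted from the asymptotic expansions in \cite{NPP14},
but there is a direct argument.

\begin{proposition}\label{prop:compare}
Let $\lambda\in\fa_+^*$ and $\nu\in\fa_\C^*$.
Then $|\phi_\nu|\leq\phi_\lambda$ on $G$ if and only if
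$\Re\nu\in\conv(W\lambda)$.
\end{proposition}

\begin{proof}
For fixed $g$, the function $\xi\mapsto\phi_\xi(g)$ on $\fa^*$ is convex and
$W$-invariant.
Thus $\Re\nu\in\conv(W\lambda)$ implies
$|\phi_\nu|\leq\phi_{\Re\nu}\leq\phi_\lambda$.

Now assume $|\phi_\nu|\leq\phi_\lambda$ and fix $v\in\fa_+$.
Choose a $W$-invariant $u\in C_c^\infty(\fa)$ with support in the closed unit
ball $\Omega_0$ and with $\hat u(\nu)\neq0$.
A radial bump function with small support will do.
For $n\geq1$, the $W$-invariant function
\[
 u_n(y)\coloneqq\sum_{w\in W}u(y-nwv)
\]
has support in $\Omega_n\coloneqq n\conv(Wv)+\Omega_0$, and
$\hat u_n(\xi)=\hat u(\xi)\sum_we^{n\xi(wv)}$.
Let $f_n$ be the function that Theorem~\ref{thm:PW} assigns to $u_n$.
On $i\fa^*$ we have $|\hat u_n|\leq|W||\hat u|$, so the $f_n$ are bounded in
$L^2(G)$.
The Cauchy--Schwarz inequality, \eqref{eq:haar}, and \eqref{eq:HC} give
\[
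 |\hat u_n(\nu)|^2
 \leq\Big(\int_G|f_n|\phi_\lambda\,dg\Big)^2
 \leq C\int_{\Omega_n\cap\fa_+}(1+\|y\|)^{2d}e^{2\lambda(y)}\,dy,
\]
with $C$ independent of $n$.
On $\Omega_n$ we have $\lambda(y)\leq n\lambda(v)+\|\lambda\|$ and
$\|y\|\leq n\|v\|+1$.
Put $z_w=e^{\nu(wv)}$.
Since $\hat u(\nu)\neq0$, there are constants $C',d'$ such that
\[
 \Big|\sum_{w\in W}z_w^n\Big|\leq C'n^{d'}e^{n\lambda(v)}
 \qquad\text{for all }n\geq1.
\]
Hence the Taylor series at $\zeta=0$ of $\sum_w(1-z_w\zeta)^{-1}$ converges for
$|\zeta|<e^{-\lambda(v)}$.
This rational function has a pole at every $1/z_w$, because terms with the same
pole are equal and cannot cancel.
So $|z_w|\leq e^{\lambda(v)}$, that is, $\Re\nu(wv)\leq\lambda(v)$ for all
$w\in W$.
As $v\in\fa_+$ was arbitrary, \eqref{eq:hull} finishes the proof.
\end{proof}

\section{Spectral theory on $\Gamma\bk G/K$}

\subsection{Norm of individual spherical means}

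We regard $L^2(\Gamma\bk G/K)$ as the space of right $K$-invariant functions in
$L^2(\Gamma\bk G)$.
The measure on $\Gamma\bk G$ is right invariant.
Thus, for non-negative measurable right $K$-invariant functions $f_1,f_2$,
\begin{equation}\label{eq:adjoint}
 \int_{\Gamma\bk G}f_1\cdot T_gf_2
 =\int_{\Gamma\bk G}f_1(x)f_2(xg)\,dx
 =\int_{\Gamma\bk G}T_{g^{-1}}f_1\cdot f_2.
\end{equation}
For $\eta\in\fa^*$ consider the Poincar\'e series
\[
 P_\eta\coloneqq\sum_{\gamma\in\Gamma}e^{-\eta(\mu_+(\gamma))}.
\]

\begin{proposition}\label{prop:schur}
If $\lambda\in\fa^*_{+,\iota}$ and $P_{\lambda+\rho}<\infty$, then
$\|T_g\|\leq\phi_\lambda(g)$ for all $g\in G$.
\end{proposition}

\begin{proof}
The function $F(x)=\sum_\gamma q_\lambda(\gamma x)$ on $\Gamma\bk G/K$ is
positive, and it is finite by \eqref{eq:compact}.
Summing Lemma~\ref{la:super} over $\Gamma$ gives $T_gF\leq\phi_\lambda(g)F$ for
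all $g$.
For $f\in L^2(\Gamma\bk G/K)$, the Cauchy--Schwarz inequality on $K$ yields
\[
 |T_gf|^2\leq T_gF\cdot T_g(|f|^2/F)\leq\phi_\lambda(g)\,F\cdot T_g(|f|^2/F).
\]
We integrate and use \eqref{eq:adjoint}:
\[
 \|T_gf\|^2
 \leq\phi_\lambda(g)\int_{\Gamma\bk G}T_{g^{-1}}F\cdot\frac{|f|^2}{F}
 \leq\phi_\lambda(g)\phi_\lambda(g^{-1})\|f\|^2
 =\phi_\lambda(g)^2\|f\|^2.
 \qedhere
\]
\end{proof}

\subsection{Passing to the joint spectrum}

We recall the standard description of $\wt\sigma$; see
\cite[Sect.~3]{WW23} and \cite[Sect.~2]{LWW}.
The space $L^2(\Gamma\bk G/K)$ is a direct integral of lines, each of which
consists of the $K$-fixed vectors of an irreducible unitary representation.
To the line with index $z$ belongs a parameter $\nu_z\in\fa_\C^*/W$.
On this line an invariant differential operator acts by the value of its
Harish-Chandra polynomial at $\nu_z$, and $T_g$ acts by $\phi_{\nu_z}(g)$.
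The joint spectrum $\wt\sigma$ is the essential range of $z\mapsto\nu_z$.
This agrees with the other usual definitions, among them the one in \cite{Wol26},
by \cite[Prop.~3.6]{WW23}.

Since $\phi_\nu(g)$ is continuous in $\nu$, it follows that
\[
 \|T_g\|=\sup_{\nu\in\wt\sigma}|\phi_\nu(g)|.
\]
Applying Proposition~\ref{prop:compare} to each $\nu\in\wt\sigma$, we obtain the
following.

\begin{corollary}\label{cor:spectrum}
Let $\lambda\in\fa_+^*$.
Then $\Re\wt\sigma\subseteq\conv(W\lambda)$ if and only if
$\|T_g\|\leq\phi_\lambda(g)$ for all $g\in G$.
\end{corollary}

\section{Convergence of the Poincar\'e series}

\subsection{The growth indicator function}\label{sub:elementary}

For an open cone $\mathcal C\subseteq\fa$, let $\tau_{\mathcal C}$ be the
abscissa of convergence of
$\sum_{\mu_+(\gamma)\in\mathcal C}e^{-s\|\mu_+(\gamma)\|}$.
Following Quint \cite{Qui02}, put
\[
 \psi_\Gamma(v)\coloneqq\|v\|\inf_{\mathcal C\ni v}\tau_{\mathcal C}
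 \quad(v\neq0),\qquad\psi_\Gamma(0)\coloneqq0.
\]
The limit cone $\LG$ consists of $0$ and of those $v$ for which every open cone
around $v$ contains $\mu_+(\gamma)$ for infinitely many $\gamma$.
It is a closed subcone of $\fa_+$, and $\psi_\Gamma=-\infty$ outside $\LG$.

\begin{lemma}[\cite{Qui02}]\label{la:quint}
Let $\eta\in\fa^*$.
If $P_\eta<\infty$, then $\psi_\Gamma\leq\eta$.
If $\psi_\Gamma<\eta$ on $\LG\setminus\{0\}$, then $P_\eta<\infty$.
Consequently,
\begin{equation}\label{eq:quint}
 \psi_\Gamma\leq\eta\iff
 P_{\eta+\varepsilon\rho}<\infty\text{ for all }\varepsilon>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be a unit vector and $\varepsilon>0$.
On a narrow open cone $\mathcal C$ around $v$, the ratio $\eta(y)/\|y\|$ differs
from $\eta(v)$ by less than $\varepsilon$.
So $P_\eta<\infty$ gives $\tau_{\mathcal C}\leq\eta(v)+\varepsilon$, which is the
first claim.
For the same reason, if $\psi_\Gamma(v)<\eta(v)$, then the part of $P_\eta$ that
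belongs to a narrow cone around $v$ converges.
Under the second hypothesis this applies to every $v$, and finitely many such
cones cover the unit sphere.
Finally, \eqref{eq:quint} follows because $\rho>0$ on $\LG\setminus\{0\}$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thmA}}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Corollary~\ref{cor:spectrum} is the equivalence of (ii) and (iii).

Assume (i).
By \eqref{eq:quint}, Proposition~\ref{prop:schur} applies to
$\lambda+\varepsilon\rho$ for every $\varepsilon>0$.
Thus $\|T_g\|\leq\phi_{\lambda+\varepsilon\rho}(g)$, and $\varepsilon\to0$
gives (ii).

Assume (ii).
We use the usual unfolding argument.
Let $B=\{x\in G\colon\|\mu_+(x)\|\leq1\}$ and
$f(x)=\sum_\gamma\mathbf 1_B(\gamma^{-1}x)$.
This is a bounded function with compact support on $\Gamma\bk G/K$, and by
\eqref{eq:adjoint}
\[
 \langle T_gf,f\rangle
 =\sum_{\gamma\in\Gamma}\int_B\mathbf 1_B(\gamma^{-1}xg)\,dx.
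\]
Let $\varepsilon>0$ and $q=q_{\lambda+\varepsilon\rho}$.
The substitution $g=x^{-1}\gamma y$ and \eqref{eq:compact} give, with some $c>0$,
\[
 \int_Gq(g)\langle T_gf,f\rangle\,dg
 =\sum_{\gamma\in\Gamma}\int_B\int_Bq(x^{-1}\gamma y)\,dy\,dx
 \geq c\,P_{\lambda+\rho+\varepsilon\rho}.
\]
By (ii), \eqref{eq:haar}, and \eqref{eq:HC}, the left hand side is at most
\[
 \|f\|^2\int_Gq\,\phi_\lambda\,dg
 \leq C\int_{\fa_+}(1+\|v\|)^de^{-\varepsilon\rho(v)}\,dv<\infty.
\]
Now (i) follows from \eqref{eq:quint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Theorem~\ref{thm:equiv}, applied to $s\lambda$ for $s\geq0$, shows that
\[
 \theta_\lambda=\inf\{s\geq0\colon\psi_\Gamma\leq s\lambda+\rho\}.
\]
Since $\lambda\geq0$ on $\LG$, the condition $\psi_\Gamma\leq s\lambda+\rho$
persists when $s$ increases.
So the right hand side equals $\max(0,\delta'_\lambda)$.
\end{proof}

\begin{remark}\label{rem:series}
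In \cite{Wol26}, $\delta'_\lambda$ is introduced as the abscissa of convergence
of $s\mapsto P_{s\lambda+\rho}$.
By Lemma~\ref{la:quint} this abscissa is at least our $\delta'_\lambda$.
The two are equal unless $\psi_\Gamma(v)=\rho(v)$ for some non-zero
$v\in\LG\cap\ker\lambda$.
Indeed, if there is no such $v$, then $\psi_\Gamma<s\lambda+\rho$ on
$\LG\setminus\{0\}$ for every $s>\delta'_\lambda$.
In particular they are equal for all $\lambda\neq0$ if $G$ is simple or if
$\LG\setminus\{0\}\subseteq\fa_{++}$.

In the remaining case, Theorem~\ref{thmA} requires the definition through
$\psi_\Gamma$, even for Zariski dense groups.
Take $\Gamma=\Gamma_0\times\Gamma_0$ in $\mathrm{SL}_2(\R)^2$, where $\Gamma_0$
is a Schottky group of critical exponent $1/2$, and let $\lambda$ be the positive
root of the first factor.
Then $\psi_\Gamma\leq\rho$ by \eqref{eq:quint}, so $\theta_\lambda=0$.
But $P_{s\lambda+\rho}=\infty$ for every $s$, because the Poincar\'e series of
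$\Gamma_0$ diverges at its critical exponent.
\end{remark}

\subsection{Proof of Theorem~\ref{thmB}}

The involution $\iota$ preserves each irreducible component of the root system.
Hence $\Pi$ is a single $\iota$-orbit only in rank one and in type $A_2$.
Type $A_2$ corresponds to the four excluded Lie algebras.
So for each $\beta\in\Pi$ there is a simple root
$\alpha\notin\{\beta,\iota\beta\}$.

Put $\theta=\theta_\rho$.
As $\|T_g\|\leq1=\phi_\rho(g)$, Theorem~\ref{thm:equiv} gives $\theta\leq1$.
By \eqref{eq:hull} the infimum defining $\theta$ is attained, and the same
theorem gives $\psi_\Gamma\leq\theta\rho+\rho$.
Suppose that $\theta>0$.

Every simple root is positive on $\LG\setminus\{0\}$.
By compactness there is $c>0$ with $c\alpha\geq\rho$ on $\LG$ for all
$\alpha\in\Pi$.
Since $\theta\rho$ is an interior point of $\fa_+^*$, we can fix $t\in(0,\theta)$
so small that all the functionals
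\[
 \lambda_\alpha\coloneqq(\theta-t)\rho+tc\,(\alpha+\iota\alpha),
 \qquad\alpha\in\Pi,
\]
lie in $\fa^*_{+,\iota}$.
On $\LG$ we have $\lambda_\alpha\geq\theta\rho$, and thus
$\psi_\Gamma\leq\lambda_\alpha+\rho$.
Let $\xi\in\Re\wt\sigma$ and $w\in W$.
Theorem~\ref{thm:equiv} and \eqref{eq:hull} give
\[
 \xi(wv)\leq\lambda_\alpha(v)\qquad\text{for all }v\in\fa_+,\ \alpha\in\Pi.
\]
Let $(v_\beta)_{\beta\in\Pi}$ be the basis of $\fa$ dual to $\Pi$.
For $v=v_\beta$ and $\alpha\notin\{\beta,\iota\beta\}$ the last inequality reads
\[
 \xi(wv_\beta)\leq(\theta-t)\rho(v_\beta).
\]
The vectors $v_\beta$ generate the cone $\fa_+$, so
$\xi(wv)\leq(\theta-t)\rho(v)$ for all $v\in\fa_+$.
By \eqref{eq:hull} this means $\theta_\rho\leq\theta-t$, a contradiction.
Hence $\theta=0$, that is, $\wt\sigma\subseteq i\fa^*$.

It remains to deduce temperedness.
Given $f_1,f_2\in C_c(\Gamma\bk G)$, choose $f\in C_c(\Gamma\bk G/K)$ with
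$f\geq|f_1|$ and $f\geq|f_2|$.
Theorem~\ref{thm:equiv} with $\lambda=0$ gives
\[
 \Big|\int_{\Gamma\bk G}f_1(xg)\overline{f_2(x)}\,dx\Big|
 \leq\langle T_gf,f\rangle\leq\|f\|^2\phi_0(g).
\]
By \eqref{eq:haar} and \eqref{eq:HC}, $\phi_0\in L^{2+\varepsilon}(G)$ for all
$\varepsilon>0$.
A unitary representation is tempered if the matrix coefficients of a dense
subspace lie in all these spaces \cite[Thm.~1]{CHH88}. \qed

\begin{remark}
To bound $\xi(wv_\beta)$ one may replace $\alpha+\iota\alpha$ by the sum of all
simple roots other than $\beta$ and $\iota\beta$.
The argument then only needs that, for each $\beta\in\Pi$, the limit cone meets
$\R_{\geq0}v_\beta+\R_{\geq0}v_{\iota\beta}$ in $0$ alone.
This recovers \cite[Thm.~1.1]{Wol25} as well.
\end{remark}

\end{document}
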